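\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sU}{\mathsf U}
\newcommand{\sE}{\mathsf E}
\newcommand{\sO}{\mathsf O}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\title{Reducts of hyperbolic geometry and its primitive notions}
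\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geq 3$, elementary hyperbolic geometry has exactly four reducts strictly between the pure set and the full geometry. We deduce a characterization of the relations which can serve as the only primitive notion of the geometry, and an algorithm deciding whether one geometric relation is definable from another.

The classification extends to the complex, quaternionic and octonionic hyperbolic spaces. In the real hyperbolic plane it covers every reduct, except possibly strongly minimal ones which are not locally modular.
\end{abstract}

\maketitle

\section{Introduction}

Which relations between points can serve as the only primitive notion of a geometry, and how much of the geometry do the other relations express? The question goes back to Pieri and was studied extensively in Tarski's school, see \cite{Rob}, \cite{Roy} and \cite[Part II]{SST}. We answer it for hyperbolic geometry of dimension at least three, by listing all of its reducts.

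Let $X$ be the open unit ball of $\RR^n$, viewed as the Klein model of hyperbolic space, with distance $d$. A set is \emph{$\QQ$-semialgebraic} if it is definable in the real field without parameters. A relation on $X$ is \emph{geometric} if it is $\QQ$-semialgebraic and invariant under all isometries. We write $\CH$ for $X$ with all geometric relations. These are exactly the relations definable without parameters from equidistance, so $\CH$ is elementary hyperbolic geometry in the usual sense.

\begin{defn}
A \emph{reduct} of $\CH$ is a structure on $X$ whose basic relations are geometric. Two reducts are identified if they have the same $0$-definable relations.
\end{defn}

Scale $d$ so that distance $1$ is a geometric relation, and consider:
\begin{itemize}
\item $\sU(x,y)$: \ $d(x,y)\leq 1$;
\item $\sE(x,y,z,w)$: \ $d(x,y)=d(z,w)\leq 1$;
\item $\sO(\bar x,\bar y)$: \ $\bar x$ and $\bar y$ list the vertices of two regular $n$-simplices of edge $1$, with the same orientation.
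\end{itemize}

\begin{thm}\label{main}
For $n\geq 3$, the reducts of $\CH$ are precisely the following six distinct structures:
\begin{center}
$\CH$

\vspace{.15cm}
$\CH_{bd}:=\la X;\sU,\sE,\sO\ra$

\vspace{.15cm}
$\CH_{len}:=\la X;\sU,\sE\ra$ \hspace{1cm} $\CH_{or}:=\la X;\sU,\sO\ra$

\vspace{.15cm}
$\CH_{loc}:=\la X;\sU\ra$

\vspace{.15cm}
$\CH_{=}:=\la X;=\ra$.
\end{center}
\end{thm}

In particular there is a largest proper reduct, and this yields a test for primitive notions. Say that a relation $\rho$ has \emph{finite range} if there is an $r$ with the following property. Whenever the coordinates of a tuple are divided into two parts $\bar a,\bar b$, and $g$ is an orientation preserving isometry such that both $\bar b$ and $g\bar b$ are at distance more than $r$ from $\bar a$, we have $\rho(\bar a,\bar b)\Leftrightarrow\rho(\bar a,g\bar b)$.

\begin{cor}\label{primitive}
Let $n\geq 3$ and let $\rho$ be a geometric relation.
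\begin{enumerate}
\item $\la X;\rho\ra=\CH$ if and only if $\rho$ does not have finite range.
\item If $\rho$ is not definable from equality, then every automorphism of $\la X;\rho\ra$ is an isometry.
\item It is decidable, given formulas for $\rho$ and for another geometric relation $\rho'$, whether $\rho'$ is $0$-definable from $\rho$.
\end{enumerate}
\end{cor}

The earlier results known to us concern particular relations or particular arities. Collinearity is a sufficient primitive, by the work initiated by Menger \cite{Men}. Robinson \cite{Rob} showed that Pieri's relation $d(x,y)=d(x,z)$ is sufficient and that binary relations are not, and he studied what a single distance defines locally. For geometries expanding an affine space, Madar\'asz, Stannett and Sz\'ekely \cite{MSS} compare definable relations by comparing automorphism groups. By Corollary \ref{primitive}(2), these groups do not distinguish the five non-trivial reducts above. The closest classification theorems are those for additive reducts of real closed fields, \cite{MPP} and \cite{AP}. There a group operation is given in advance. Here nothing is given, and most of our effort goes into recovering a topology, a field and a distance from an arbitrary relation. The dividing line is the following.

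\begin{defn}
A reduct \emph{has a wall} if, for some $m$, there is a $0$-definable $Y\sub X^m$ such that both $Y$ and $X^m\setminus Y$ have non-empty interior.
\end{defn}

The proofs work in every rank one symmetric space of non-compact type, with $\sO$ as defined in Section \ref{setting}.

\begin{thm}\label{general}
Let $X$ be a real, complex, quaternionic or octonionic hyperbolic space, of real dimension $n\geq 2$, and let $\CM$ be a reduct of $\CH$.
\begin{enumerate}
\item If $\CM$ has no wall then it is strongly minimal. If in addition $n\geq 3$, or $\CM$ is locally modular, then $\CM=\CH_=$.
\item If $\CM$ has a wall then it is one of $\CH_{loc},\CH_{len},\CH_{or},\CH_{bd},\CH$.
\end{enumerate}
\end{thm}

\begin{rem}\label{remarks}
\begin{enumerate}
\item Theorem \ref{main} holds as stated for complex hyperbolic spaces. In the quaternionic and octonionic cases the isometry group is connected, $\sO$ adds nothing, and there are exactly two proper non-trivial reducts.
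\item For the real hyperbolic plane our result is incomplete. We do not know whether it has a strongly minimal reduct which is not locally modular. Every other reduct of the plane is in the list.
\end{enumerate}
\end{rem}

\section{The setting}\label{setting}

From now on $X$ is as in Theorem \ref{general}, of dimension at least $2$ over its division algebra, and is realized as the open unit ball of $\RR^n$ in the projective model. Let $\overline X=X\cup\partial X$ be the closed ball, $o$ the origin, $\Gamma$ the isometry group, $G$ its identity component, $\fg$ the Lie algebra of $G$, and $K$ the stabilizer of $o$ in $G$. The following is standard, see \cite[\S19]{Mos} and \cite{Hel}.

\begin{fact}\label{geometry}
\begin{enumerate}
\item $\Gamma$ and $G$ are $\QQ$-semialgebraic matrix groups, and the action is $\QQ$-semialgebraic and analytic. There is a rational function $\delta(x,y)$ over $\QQ$ which is a strictly increasing function of $d(x,y)$.
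\item $\fg$ is simple and $\Ad$ is faithful on $\Gamma$. The index $[\Gamma:G]$ is $2$ in the real and complex cases, and $1$ otherwise.
\item $G$ is transitive on the pairs at any given distance. The group $K$ is connected, and is transitive on $\partial X$ and on the unit sphere of $T_oX$.
\item The action extends continuously to $\overline X$. If $N\sub\overline X$ is open and meets $\partial X$, then $g(\overline X\setminus N)\sub N$ for some $g\in G$.
\item $X$ is complete, simply connected and negatively curved. Every isometry between two balls extends to an element of $\Gamma$.
\end{enumerate}
\end{fact}

Since spheres are connected, there is a triangle with sides $a,b,s$ whenever $|a-b|\leq s\leq a+b$. Hence any two points are joined by a chain of steps of any prescribed positive length.

Fix a tuple $e=(o,e_1,\dots,e_l)$ of points with algebraic coordinates, such that a point of $X$ is determined by its distances from them. It exists by Hilbert's basis theorem, applied to the equations $\delta(y,a)=\delta(y',a)$ for rational $a\in X$. In the real case take a regular simplex of edge $1$. We identify $u\in\Gamma$ with the tuple $ue$ and call it a \emph{frame at $uo$}. In general, $\sO(u,v)$ says that $u,v$ are frames and $u^{-1}v\in G$.

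Throughout, $\CM$ is a reduct of $\CH$. \emph{Definable} means definable in $\CM$ with parameters, and \emph{$0$-definable} means without them. Elements of $\Gamma$ are automorphisms of $\CM$, so they carry definable sets to definable sets. By o-minimality $\CM$ eliminates $\exists^\infty$. Dimension is always semialgebraic dimension, and a semialgebraic subset of $X^m$ is \emph{thin} if its interior is empty. We fix a sufficiently saturated and homogeneous real closed field $R\supseteq\RR$. Then $\CM(R)$ is a sufficiently saturated elementary extension of $\CM$.

\subsection{Full sets and parametrizations}

A definable set $S$, in $\CM$ or in $\CM(R)$, is \emph{full} if every semialgebraic subset of every $S^k$ is definable.

\begin{lem}\label{full}
The following hold in $\CM$ and in $\CM(R)$.
\begin{enumerate}
\item A definable ordered field has a unique semialgebraic isomorphism onto the ground field, and it is full.
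\item If $S$ is full and a subset of $S^k$ maps definably onto $S'$, then $S\cup S'$ is full.
\item If $S,S'$ are full and there is a definable bijection between infinite subsets of them, then $S\cup S'$ is full.
\end{enumerate}
\end{lem}

\begin{proof}
The isomorphism in (1) exists by \cite[Theorem 1.1]{OPP}. It is unique because a real closed field has no non-trivial definable automorphism. It turns each semialgebraic set into a set defined by a field formula, which gives fullness. For (2), pull a semialgebraic set back to a power of $S$. For (3), every infinite semialgebraic $A\sub S'$ contains an arc, so a subset of some $A^k$ maps semialgebraically, hence definably, onto $S'$. Now apply (2).
\end{proof}

Let $S\sub X$ be $\QQ$-semialgebraic. A \emph{family of parametrizations by $S$} is a $0$-definable family $(F_c,\psi_c)_{c\in T}$, where $F_c$ is an ordered field and $\psi_c:S(F_c)\to X$ is injective. With $\iota_c:F_c\to\RR$ the isomorphism, we put
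\[
\theta_c=\psi_c\circ\iota_c^{-1}:S\to X,\qquad U_c=\theta_c(S).
\]

\begin{lem}\label{param}
\begin{enumerate}
\item If $S$ is infinite and full, there is such a family in which some $\theta_{c_0}$ is the inclusion.
\item In any such family the maps $\theta_c$ are uniformly semialgebraic, and $\theta_{\alpha c}=\alpha\circ\theta_c$ for every $\alpha\in\Aut(\CM)$.
\item On the set of pairs $(c,c')$ with $U_c\cap U_{c'}$ infinite, the isomorphism $F_c\to F_{c'}$ is uniformly $0$-definable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By fullness, an arc in $S$ carries a definable copy $F$ of $\RR$, and the natural map $S(F)\to S$ is definable. Let $T$ be the set of all parameters for which the same formulas define an ordered field and an injection.

(2) Uniformity follows from Lemma \ref{full}(1) in $\CM(R)$ and compactness. The formula holds because $\RR$ has no non-trivial automorphism.

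(3) For each such pair in $\CM(R)$, the set $F_c\cup F_{c'}$ is full by Lemma \ref{full}, so the isomorphism is definable. By compactness finitely many formulas suffice, and by uniqueness their extra parameters can be quantified out.
\end{proof}

\section{Reducts without a wall}

In this section we prove Theorem \ref{general}(1). A tuple in $X^m$ is \emph{generic} if its $nm$ coordinates are algebraically independent over $\QQ$.

\begin{thm}\label{nowall}
If $\CM$ has no wall then it is strongly minimal.
\end{thm}

\begin{proof}
Let $k$ be the maximum of $\dim Y_b$, over all $m$, all thin $0$-definable $Y\sub X^m\times X$ and all generic $b\in X^m$. Then $k<n$. We first show that $k=0$.

Assume that $k\geq 1$, and fix $Y,b$ attaining the maximum. Let $Y^0$ be the union of the fibers of $Y$ of dimension at most $k$. It is a geometric relation of dimension $nm+k$, and it agrees with $Y$ over a neighborhood of every generic tuple. Take $p\in Y_b$ such that $(b,p)$ has transcendence degree $nm+k$. Near $(b,p)$, the set $Y$ is a manifold which projects submersively to $X^m$.

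\vspace{.2cm}
\noindent\textbf{Case (i):} $2k\geq n$. We show that
\[
Z=\{(c,c'):Y_c\cap Y_{c'}\neq\emptyset\}
\]
gives a wall. The stabilizer of $p$ is transitive on the unit sphere of $T_pX$. By the transversality theorem on this sphere, it contains a $g$ with $T_pY_b+gT_pY_b=T_pX$. So $Y_b$ and $Y_{gb}$ meet transversally at $p$, and $(b,gb)$ is an interior point of $Z$.

The frontier of $Y$ in $X^m\times\overline X$ has dimension at most $nm+n-2$. Since $b$ is generic, the closure of $Y$ misses $(b,\xi)$ for some $\xi\in\partial X$. Choose open $V\ni b$ and $N\ni\xi$ with $Y_c\cap N=\emptyset$ for all $c\in V$, and $g'\in G$ with $g'(\overline X\setminus N)\sub N$. Then $V\times g'V$ is disjoint from $Z$, a contradiction.

\vspace{.2cm}
\noindent\textbf{Case (ii):} $2k<n$. Moving the coordinate $b_i$ displaces $Y_b$ at $p$, and this gives a linear map $\nu_i:T_{b_i}X\to T_pX/T_pY_b$. By invariance, $\sum_i\nu_i(\zeta b_i)$ is the class of $\zeta p$, for every $\zeta\in\fg$. Hence some $\nu_i$, say $\nu_1$, is non-zero. Choose $g\in G$ with $gp=b_1$ and $gT_pY_b\not\sub\ker\nu_1$, and consider the $0$-definable set
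\[
W=\{(c,b',y)\in X^m\times X^{m-1}\times X:\exists z\,(z\in Y_c\wedge y\in Y_{z,b'})\}.
\]
Let $(c,b')$ be close to $(gb,b_2,\dots,b_m)$. The pairs $(z,y)$ as in this formula form a manifold near $(b_1,p)$, on which the projection to $y$ has rank at least $k+1$. So $W$ has a generic fiber of dimension greater than $k$, and therefore $W$ is not thin.

Now let $(c,b',y)$ be any generic tuple. By the choice of $k$, the set $Z=\{z:y\in Y_{z,b'}\}$ has dimension at most $k$. By transitivity, every fiber of the projection of $Y^0$ to its last coordinate has dimension $nm+k-n$. So the set of $c'$ for which $Y^0_{c'}$ meets $Z$ has dimension at most $nm+2k-n<nm$. It is defined over $\QQ(b',y)$, so it omits $c$. Thus $W$ has no generic point and is thin, a contradiction.

\vspace{.2cm}
We have shown that $k=0$. As there is no wall, all generic $m$-tuples have the same type $p_m$ in $\CM$, and a tuple realizes $p_m$ exactly when it lies in no thin $0$-definable set. Work in $\CM(R)$. Since $k=0$, if $b\models p_m$ and $x\notin\acl(b)$ then $(b,x)\models p_{m+1}$. Hence every finite tuple is algebraic over a sub-tuple which realizes some $p_m$.

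Suppose that some definable subset of $X(R)$ is infinite and co-infinite. Its parameters are algebraic over some $b\models p_m$. Its conjugates over $b$ generate a $b$-definable equivalence relation with at least two infinite classes. So we can find both an equivalent and an inequivalent pair $(x,x')$ with $(b,x,x')\models p_{m+2}$, which is impossible.
\end{proof}

The next fact combines \cite{Hr} and \cite{HP}.

\begin{fact}\label{modular}
A saturated, non-trivial, locally modular strongly minimal structure interprets a strongly minimal abelian group, in definable finite-to-finite correspondence with its universe. In every group it interprets, a definable set of Morley rank $1$ is covered by finitely many cosets of definable subgroups of rank at most $1$.
\end{fact}

We also use that a semialgebraic group is a Lie group with finitely many components and semialgebraic analytic charts, in which semialgebraic subgroups are closed and semialgebraic homomorphisms are continuous \cite{Pil}.

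\begin{prop}\label{lm}
If $\CM$ is strongly minimal and locally modular then $\CM=\CH_=$.
\end{prop}

\begin{proof}
By Fact \ref{geometry}(3), $\acl(\emptyset)=\emptyset$ and $\acl(x)=\{x\}$. So if the pregeometry is trivial then all tuples of distinct points are independent, and $\CM=\CH_=$.

Assume that it is not trivial. Being uncountable, $\CM$ is saturated. Let $A$ and $C\sub X\times A$ be the group and the correspondence from Fact \ref{modular}. Every set of Morley rank $1$ is in finite correspondence with $X$, so it has dimension $n$. In particular $A$ is an abelian Lie group of dimension $n$, and $C$ contains the graph of an analytic open embedding $\pi$ of a small ball. Using exponential coordinates in $A$, we view $\pi$ as a chart with values in $\RR^n$.

An element $g\in G$ induces a semialgebraic isomorphism from $A$ onto an interpretable group $gA$. Composing $C$ with $gC$ gives a definable subset of $A\times gA$ of rank $1$. Apply Fact \ref{modular} to it and pull back to $A\times A$. We find that the pairs $(\pi(x),\pi(g^{-1}x))$ lie in finitely many cosets of closed subgroups of dimension at most $n$. For $g$ near $1$, it follows that $\pi g^{-1}\pi^{-1}$ is affine on an open set, and by analyticity it is affine. Thus, in the chart $\pi$, the algebra $\fg$ acts by affine vector fields.

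By Whitehead's lemma these fields have a common zero in $\RR^n$, which we take as the origin. Let $v$ be in the image of $\pi$. By transitivity $v\neq0$. The stabilizer of $v$ in $\fg$ now acts linearly, so its isotropy representation annihilates the non-zero tangent vector $v$. This contradicts Fact \ref{geometry}(3).
\end{proof}

\begin{fact}\label{trich}
Let $\CN$ be a strongly minimal structure whose universe and basic relations are semialgebraic. If the universe has dimension $1$ \cite{HOP}, or dimension at least $3$ \cite{Cas}, then $\CN$ is locally modular.
\end{fact}

Together with Theorem \ref{nowall} and Proposition \ref{lm}, this proves Theorem \ref{general}(1).

\begin{rem}
For Theorem \ref{main} the one-dimensional case of Fact \ref{trich} is enough. In real hyperbolic space with $n\geq3$, the pointwise stabilizer of a geodesic $\ell$ has no finite orbit outside $\ell$. So $\ell$ is infinite and algebraically closed, and hence it is an elementary substructure of any strongly minimal reduct.
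\end{rem}

\section{Reducts with a wall}

A relation is \emph{bounded} if its tuples have bounded diameter. The goal of this section is:

\begin{thm}\label{wall}
If $\CM$ has a wall then every bounded geometric relation is $0$-definable.
\end{thm}

\emph{We assume throughout the section that $\CM$ has a wall.} We first work with parameters, and then remove them.

\subsection{Balls are full}

We need the following consequence of the trichotomy theorem of Peterzil and Starchenko \cite{PS}. For this formulation see also \cite[Section 5]{BCSTT}.

\begin{fact}\label{PS}
Suppose that a dense o-minimal structure defines a family of plane curves, parametrized by a set of dimension $2$, in which curves with distinct parameters have finite intersection. Then it defines a real closed field on some interval.
\end{fact}

\begin{prop}\label{balls}
Every ball in $X$ is definable and full.
\end{prop}

\begin{proof}
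Let $\Phi\sub X^m$ witness the wall, and stratify $X^m$ compatibly with $\Phi$. The strata of codimension at least $2$ do not disconnect $X^m$, so some stratum of codimension $1$ has $\Phi$ on exactly one side. Replacing $\Phi$ by its complement if needed, we get $b\in X^m$ and a semialgebraic analytic function $h$, with $h(b)=0$ and $dh(b)\neq0$, such that
\[
\Phi=\{h>0\}\quad\text{near }b.
\]
Let $d_ih$ be the partial differentials at $b$. By invariance, $\sum_i d_ih(\zeta b_i)=0$ for all $\zeta\in\fg$. So at least two of them, say $d_1h$ and $d_2h$, are non-zero.

\begin{claim}\label{small}
Every point has arbitrarily small definable neighborhoods.
\end{claim}

\begin{proof}
The set $Y=\{x:(x,b_2,\dots,b_m)\in\Phi\}$ and its complement both have interior. The boundary of $Y$ in $X$ is thin, so its closure misses a point of $\partial X$. Hence one of $Y$ and $X\setminus Y$, call it $Y'$, misses an open set $N\sub\overline X$ which meets $\partial X$. Let $p$ be an interior point of $Y'$. Finitely many translates of $N$ by the stabilizer of $p$ cover $\partial X$. The intersection $B$ of the corresponding translates of $Y'$ is a bounded definable neighborhood of $p$.

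Let $\lambda$ be the supremum of $d(p,x)$ over the interior points $x$ of $B$, and let $r>0$. The points at distance $r$ from some interior point of $B$ form an open set which reaches beyond distance $\lambda$ from $p$, and there $\overline B$ is thin. So some interior point of $B$ is at distance $r$ from a point outside $\overline B$. By Fact \ref{geometry}(3), for each $q\neq p$ some $gB$ is a neighborhood of $p$ whose closure omits $q$. By compactness of $\overline B$, finite intersections of such sets with $B$ are arbitrarily small. Transitivity gives the claim at all points.
\end{proof}

Call a germ of a set or of a map \emph{definable} if it has a definable representative. By Claim \ref{small}, definable germs of continuous maps are closed under composition, and definable germs of diffeomorphisms have definable inverses.

\begin{claim}\label{hyper}
The germ of $\{h=0\}$ at $b$ is definable.
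\end{claim}

\begin{proof}
Choose $g_0,\dots,g_n\in G$ fixing $b_1$ such that the differentials in $x$, at $b$, of the functions $h_j(x,y)=h(g_j^{-1}x,y)$ positively span the cotangent space. For small definable neighborhoods $V$ of $b_1$ and $V'$ of $(b_2,\dots,b_m)$, the sets
\[
N(y^0,\dots,y^n)=\{x\in V:h_j(x,y^j)>0\text{ for all }j\},\qquad y^j\in V',
\]
form a definable family. If $x$ is interior to $V$, every member containing $x$ is a neighborhood of $x$.

If $V,V'$ are small enough, there is $\kappa>0$ such that for all $x,x'\in V$ there is a $j$ with
\[
h_j(x',y)\leq h_j(x,y)-\kappa|x'-x|\qquad\text{for all }y\in V'.
\]
Since $d_2h\neq0$, for $x$ near $b_1$ and small $\varepsilon>0$ we can choose $y^j\in V'$ with $h_j(x,y^j)=\varepsilon$. The resulting member contains $x$ and lies within $\varepsilon/\kappa$ of it.

So the topology has a definable basis near $b_1$, and by transitivity near each point. Hence the germ of $\overline\Phi\setminus\Phi$ at $b$ is definable.
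\end{proof}

Let $H$ be the germ at $b_1$ of the hypersurface $h(x,b_2,\dots,b_m)=0$. Its translates give definable smooth hypersurface germs through every point, with every tangent hyperplane. Intersecting them gives definable smooth arcs through every point, in every direction. Fix such an arc $I$ through $b_2$, transversal to $\ker d_2h$. We identify it, semialgebraically and analytically, with a real interval in which $b_2$ is $0$.

\begin{claim}\label{charts}
The order of $I$ is definable near $0$, and for every $p\in X$ there is a definable germ of a diffeomorphism $(X,p)\to(I^n,0)$.
\end{claim}

\begin{proof}
The equation $h(x,f(x),b_3,\dots,b_m)=0$ gives a definable germ of a submersion $f:(X,b_1)\to(I,0)$. For $x$ near $b_1$ and $z\in I$ near $0$, the tuple $(x,z,b_3,\dots,b_m)$ is in $\Phi$ exactly when $z$ lies on a fixed side of $f(x)$. This defines the order.

The conjugates $gfg^{-1}$ are definable germs of submersions onto arcs, at any point $p$ and with any kernel. Choosing a kernel transversal to two given definable smooth arcs through $p$, we see that their germs are definably diffeomorphic. Choosing $n$ kernels in general position, we get a definable chart from $(X,p)$ to the $n$-th power of such an arc.

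Write $p\approx q$ if the germs of these arcs at $p$ and at $q$ are definably diffeomorphic. This is a $G$-invariant equivalence relation. By means of $f$, all points of $H$ near $b_1$ are equivalent to $b_2$. So $\approx$ contains all pairs at some positive distance, and therefore all pairs.
\end{proof}

Shrink $I$ so that its order is definable, the inverse charts at $b_1,\dots,b_m$ are definable on $I^n$, and $\{h=0\}$ is definable in these charts. The definable sets then induce an o-minimal structure on $I$.

Write $x=(x_1,\dots,x_n)\in I^n$ for the first point and $y\in I^{n(m-1)}$ for the remaining ones. We may assume that $\partial h/\partial x_1\neq0$. Set $x_3=\dots=x_n=0$ and solve $h=0$ in the form $x_1=\phi(x_2,y)$. We claim that
\[
y\mapsto\Big(\phi(0,y),\frac{\partial\phi}{\partial x_2}(0,y)\Big)
\]
has rank $2$ at $0$. Indeed, for $g$ near $1$, the parameter $g(b_2,\dots,b_m)$ gives the hypersurface $gH$. A suitable rotation about $b_1$ keeps the first component zero and changes the second with non-zero speed. A motion of $b_1$ transversal to $H$ changes the first with non-zero speed.

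We can therefore keep two coordinates $s$ of $y$, and set the others to zero, so that $(x_2,s)\mapsto(x_2,\phi,\partial\phi/\partial x_2)$ is injective on a small box. Two of the curves $x_1=\phi(x_2,s)$ with distinct parameters are then nowhere tangent, so they have finite intersection. By Fact \ref{PS}, a subinterval of $I$ carries a definable real closed field.

By Lemma \ref{full}, some non-empty open $U\sub X$ is full. A closed ball is covered by finitely many translates of $U$, each meeting the union of the earlier ones. Their union is full by Lemma \ref{full}(3). This ends the proof of Proposition \ref{balls}.
\end{proof}

\subsection{A binary relation without parameters}

A binary relation is \emph{non-trivial} if it holds of some, but not all, pairs of distinct points. The difficulty in removing parameters is that a definable family of charts may have discontinuous members. We shall recognize the good charts as those which are compatible with most of the others.

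\begin{fact}\label{two}
\begin{enumerate}
\item \cite{DM} For each semialgebraic family of real maps there is an $r$ such that a member which is $C^r$ near a point is analytic near that point.
\item (Tits, see \cite{Kra}.) If a Lie group with finitely many components acts continuously, faithfully and $2$-transitively on a connected non-compact manifold, then the manifold can be identified with $\RR^n$ so that the action is affine.
\end{enumerate}
\end{fact}

\begin{prop}\label{binary}
There is a non-trivial $0$-definable binary relation.
\end{prop}

\begin{proof}
Let $S$ be the open ball of radius $1$ about $o$. Take a family $(F_c,\psi_c)_{c\in T}$ of parametrizations by $S$, with $\theta_{c_0}$ the inclusion.

Note first that dimension is $0$-definable in $0$-definable families. Indeed, the interiors of the sets $U_c$ cover $X$. So $Z\sub X^m$ has dimension at least $k$ if and only if, for some $c_1,\dots,c_m\in T$, its preimage in $\prod_iF_{c_i}^n$ has a projection to $k$ coordinates which contains an open box.

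Let $T_x=\{c:x\in U_c\}$. Call $c\in T_x$ \emph{regular at $x$} if $\theta_c$ is an analytic local diffeomorphism at $\theta_c^{-1}(x)$. Call $c,c'\in T_x$ \emph{compatible at $x$} if $\theta_{c'}^{-1}\theta_c$ is defined near $\theta_c^{-1}(x)$ and is an analytic local diffeomorphism there. By Lemma \ref{param}(3) and Fact \ref{two}(1), compatibility is $0$-definable.

The set of pairs $(c,x)$ with $x\in U_c$ has dimension $\dim T+n$, and the irregular pairs form a set of smaller dimension. Both sets are $G$-invariant. So for every $x$ we have $\dim T_x=\dim T$, and the irregular part of $T_x$ has smaller dimension. If $c'$ is regular at $x$, then $c$ is regular at $x$ exactly when it is compatible with $c'$. It follows that
\[
c\text{ is regular at }x\iff\dim\{c'\in T_x:c,c'\text{ are compatible at }x\}=\dim T.
\]
Thus the set $T'$ of those $c$ which are regular at every point of $U_c$ is $0$-definable. It contains $c_0$. So the relation ``$x,y\in U_c$ for some $c\in T'$'' is $0$-definable and holds of some pairs of distinct points. If it does not hold of all pairs we are done, so assume that it does.

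\begin{claim}
$X$ is full.
\end{claim}

\begin{proof}
For $c\in T'\cap T_o$, the partial map $\theta_{c_0}^{-1}\theta_c$ has non-empty open domain. It determines $\theta_c$, because $\theta_c$ is analytic and $S$ is connected. The graphs of these partial maps belong to one semialgebraic family $(\Lambda_s)_{s\in\RR^k}$. Send $(s,t)$ to $\theta_c(t)$, for any $c\in T'\cap T_o$ whose partial map has graph $\Lambda_s$. This partial function is well defined, and by our assumption it is onto $X$. By Lemma \ref{param}(3), it is definable when $s,t$ are read in $F_{c_0}$. Now use Lemma \ref{full}(2).
\end{proof}

Take a new family $(F_c,\psi_c)_{c\in T}$ of parametrizations, this time by $X$, with $\theta_{c_0}$ the identity. It involves finitely many basic relations, so we may assume that the language of $\CM$ is finite. The condition that $\psi_c$ is an isomorphism from $\CM(F_c)$ onto $\CM$ is then $0$-definable, and we restrict $T$ accordingly. By Lemma \ref{param}(2),
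\[
A:=\Aut(\CM)=\{\theta_c:c\in T\}.
\]
So $A$ is a semialgebraic group containing $G$. The group $G$ acts continuously and transitively on $A/A_o$ with stabilizer $K$. Hence the natural bijection $A/A_o\to X$ is a homeomorphism, and $A$ acts continuously on $X$.

A connected semisimple group of affine maps has a fixed point, while $G$ is transitive. By Fact \ref{two}(2), $A$ is not $2$-transitive. Thus, for a rational point $a\neq o$, the $A$-orbit of $(o,a)$ is a non-trivial binary relation. It equals $\{(\psi_c(o),\psi_c(a)):c\in T\}$, so it is $0$-definable.
\end{proof}

\subsection{From one distance to all bounded relations}

The next lemma uses constructions familiar from theorems of Beckman--Quarles type, see \cite{BQ} and \cite{MS}.

\begin{lem}\label{dense}
The set $D$ of all $r\geq0$ for which $d(x,y)\leq r$ is $0$-definable is dense in $[0,\infty)$.
\end{lem}

\begin{proof}
By composing relations, $D$ is closed under sums. It is closed under non-negative differences, because $d(x,y)\leq b-a$ exactly when the ball of radius $a$ about $y$ is contained in the ball of radius $b$ about $x$. This is true both for closed balls and for open balls of positive radius.

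The relation from Proposition \ref{binary}, or its complement, is given on distinct points by a non-empty bounded set of distances. Let $r$ be their supremum. The composition of this relation with itself is $d\leq2r$ or $d<2r$. In the second case $d<4r$ is $0$-definable too. So in both cases $2r\in D$.

If $D$ is not dense, it is therefore $r\mathbb N$ for some $r>0$. Now $d(x,y)=2r$ if and only if exactly one point is within $r$ of both $x$ and $y$. Taking midpoints, $d=r$ is $0$-definable as well. Let $\Theta(x,y)$ say that there are $z,w$ with $d(z,w)=r$, each at distance $r$ from $x$ and from $y$. The distances of such pairs form a compact set containing $0$. Let $s$ be its maximum.

Midpoints are unique, so $s<2r$. If $xzw$ is an equilateral triangle of side $r$, then $x$ is at distance more than $r/2$ from the midpoint of $zw$. Applying to $x$ the geodesic symmetry at that midpoint, we see that $s>r$. The composition of $\Theta$ with $d\leq r$ is $d\leq r+s$. Thus $s\in D$, a contradiction.
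\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
Let $\rho$ be a bounded geometric relation. Choose $r\in D$ such that all its tuples have diameter less than $r-1$, and let $S$ be the closed ball of radius $r$ about $o$. Take a family of parametrizations by $S$ with $\theta_{c_0}$ the inclusion. Since $r\in D$, we may require that each $U_c$ is the closed ball of radius $r$ about $\theta_c(o)$.

Let $\Sigma_c$ be the set of $s\in(0,1)$ such that $\theta_c$ preserves the relation $d\leq s$ in both directions. By uniform finiteness there is a $k$ such that $\Sigma_c$ contains an interval whenever it has at least $k$ elements. Choose $k$ points in $D\cap(0,1)$, and let $T'$ be the set of $c$ for which $\Sigma_c$ contains them. It is $0$-definable and contains $Gc_0$.

Let $c\in T'$ and $\theta=\theta_c$. Then $\theta$ and $\theta^{-1}$ preserve every distance in some interval $(s-\varepsilon,s+\varepsilon)\sub(0,1)$. Suppose that $y,z\in S$, $d(y,z)<\varepsilon$ and $d(\theta y,\theta o)\leq r-1$. Extend the segment from $\theta z$ to $\theta y$ by length $s$, to a point $\theta w$. Then $d(w,y)=s$, so the distance $d(w,z)$ is preserved, and
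\[
s+d(\theta y,\theta z)=d(\theta w,\theta z)=d(w,z)\leq s+d(y,z).
\]
By subdividing segments, first those starting at $o$, we see that $\theta$ is $1$-Lipschitz on the ball of radius $r-1$. The same holds for $\theta^{-1}$. So on this ball $\theta$ is an isometry onto a ball, and it agrees there with an element of $\Gamma$.

It follows that $\rho(\bar x)$ holds if and only if $\bar x=\psi_c(\bar t)$ for some $c\in T'$ and some $\bar t\in\rho(F_c)$ with $t_1=o$. This is a definition without parameters.
\end{proof}

\section{Expansions of $\CH_{loc}$}

\emph{In this section $\CM$ has a wall and $\CM\neq\CH$.} Let $\CN$ be the expansion of $\CH_{loc}$ by those of $\sE,\sO$ which are $0$-definable in $\CM$. Since $\CH_{loc}$ has a wall, Theorem \ref{wall} shows that all bounded geometric relations are $0$-definable both in $\CM$ and in $\CN$. Theorem \ref{general}(2) amounts to:

\begin{thm}\label{top}
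$\CM=\CN$.
\end{thm}

\subsection{Framed relations}

Fix a $\QQ$-semialgebraic bijection $\jmath$ from $\RR$ onto an open segment of length $1$ with endpoint $o$. For a frame $u$, the segment $F_u=u\jmath(\RR)$ is a copy of the real field, and we call $u\jmath(t)$ the number \emph{$t$ read in $u$}. The fields $F_u$ are uniformly $0$-definable in $\CH_{loc}$. So are the isomorphism $F_u\to F_v$ and the matrix $u^{-1}v$ read in $u$, as long as $d(uo,vo)$ is at most a fixed integer. Over $\CH_{loc}$, the relation $\sE$ is interdefinable with the family of isomorphisms $F_u\to F_v$ for \emph{all} $u,v$.

A \emph{framed relation of order $k$} is a set
\[
Y\sub\Gamma^k\times\RR^{m_1}\times\dots\times\RR^{m_k}.
\]
We view it as a relation on $X$ by reading, in each $(\bar u,\bar t)\in Y$, the tuple $t_i$ in the frame $u_i$. We write
\[
\Omega_r=\{\bar u\in\Gamma^k:d(u_io,u_jo)>r\text{ for }i\neq j\}.
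\]
A \emph{rectangle} is a product of semialgebraic subsets of the spaces $\RR^{m_i}$. A semialgebraic set is a finite union of rectangles exactly when, for each $i$, only finitely many sections arise by fixing $t_i$. This is a first order condition in semialgebraic families. For a $\QQ$-semialgebraic set, it also shows that the rectangles can be chosen $\QQ$-semialgebraic.

\begin{lem}\label{rectangles}
Assume that $\sE$ is not $0$-definable, and let $Y$ be a $0$-definable framed relation. Then for some $r$, the fiber $Y_{\bar u}$ is a finite union of rectangles for all $\bar u\in\Omega_r$.
\end{lem}

\begin{proof}
Work in $\CM(R)$, and call two fields \emph{linked} if there is a definable bijection between infinite subsets of them. We claim that if $uo,vo$ are infinitely far apart then $F_u,F_v$ are not linked.

Otherwise, by Lemma \ref{full}, an instance of some formula $\chi$ defines the isomorphism $F_u\to F_v$. Consider the pairs of points which carry two frames whose fields are isomorphic by an instance of $\chi$. This set is $0$-definable and not bounded, so it contains all pairs at distance greater than some integer. Any two points are far from a common third point. By composing isomorphisms, which are unique, we get a $0$-definition of $F_{u'}\to F_{v'}$ for all frames $u',v'$. So $\sE$ is $0$-definable, contrary to our assumption.

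By compactness, it remains to prove that if $F_1,\dots,F_k$ are pairwise not linked, then every definable $Z\sub\prod_iF_i^{m_i}$ is a finite union of rectangles. We use induction on $k$, the case $k=1$ being trivial.

The sections $Z_t\sub F_k^{m_k}$, for $t\in\prod_{i<k}F_i^{m_i}$, form a semialgebraic family. By fullness of $F_k$ and elimination of imaginaries in real closed fields, there is a definable map $f$ sending $t$ to a code for $Z_t$ in a power of $F_k$. If its image is finite, apply induction to its fibers.

Otherwise some coordinate $f_1$ of $f$ has infinite image. Choose an interval $J$ in that image over which the fibers of $f_1$ have constant dimension $q$. By induction, $f_1^{-1}(J)$ contains a rectangle $\prod_{i<k}A_i$ of dimension $q+1$. At a generic point of this rectangle the differential of $f_1$ is non-zero. So, with the other coordinates fixed, $f_1$ is injective on an arc in some $A_i$. This links $F_i$ to $F_k$, a contradiction.
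\end{proof}

\subsection{Moving distant frames independently}

The next proposition uses the simplicity of $\fg$. As in \cite[Section 4]{AP}, we compare the germs of a set up to translation.

\begin{prop}\label{constant}
Let $Y$ be a $0$-definable framed relation. There is an $r$ such that, for every $\bar t$, the truth value of $(\bar u,\bar t)\in Y$ is locally constant as a function of $\bar u\in\Omega_r$.
\end{prop}

\begin{proof}
Given $\bar u,\bar t$, put
\[
Z=\{\bar g\in G^k:(u_1g_1,\dots,u_kg_k,\bar t)\in Y\}.
\]
We need to show that membership in $Z$ is constant near $1$. Since $Y$ is invariant, $Z$ is invariant under left multiplication by the group
\[
\Delta=\{(u_1^{-1}gu_1,\dots,u_k^{-1}gu_k):g\in G\}.
\]
Fix a relatively compact, $\QQ$-semialgebraic, open neighborhood $W$ of $1$ in $G$. The condition $\bar g\in Z\cap W^k$, with $g_i$ and $t_i$ read in $u_i$, is a $0$-definable framed relation.

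\vspace{.2cm}
\noindent\textbf{Case (i):} $\sE$ is not $0$-definable. By Lemma \ref{rectangles}, for large $r$ and $\bar u\in\Omega_r$, the set $Z\cap W^k$ is a finite union of rectangles. So there are dense open $W_i\sub W$ such that membership in $Z$ is locally constant on $\prod_iW_i$. Each condition $u_i^{-1}gu_i\in W_i$ is open and dense near $g=1$, so $\Delta$ meets $\prod_iW_i$. By $\Delta$-invariance, membership in $Z$ is constant near $1$.

\vspace{.2cm}
\noindent\textbf{Case (ii):} $\sE$ is $0$-definable. Consider the semialgebraic set
\[
H=\{h\in G^k:h^{-1}Z\text{ and }Z\text{ have the same germ at }1\}.
\]
It contains $\Delta$, and membership in $Z$ is constant on it. For $h\in H$, left multiplication by $h$ carries the germ of $H$ at $1$ to its germ at $h$. Since $H$ is a manifold near some point, it is a manifold near every point, and $T_hH=h\fh$, where $\fh=T_1H$. The left invariant vector fields from $\fh$ are thus tangent to $H$, so $\fh$ is a subalgebra of $\fg^k$. If $\fh=\fg^k$ then $H$ is a neighborhood of $1$, as required.

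Suppose that $\fh\neq\fg^k$. Then $k\geq2$, and the projection $\fh_{ij}$ of $\fh$ to some pair of factors is not onto. This is the usual Goursat--Ribet argument. If all these projections were onto, then for fixed $i$ and each $j\neq i$ we would have elements with arbitrary $i$-th coordinate and zero $j$-th coordinate, and their iterated brackets would span the $i$-th factor.

Now $\fh_{ij}$ contains the graph of $\Ad(u_j^{-1}u_i)$, because $\Delta\sub H$. As $\fg$ is simple, this graph is a maximal subalgebra of $\fg\times\fg$. Hence
\begin{equation}\label{graph}
\fh_{ij}\text{ is the graph of }\Ad(u_j^{-1}u_i).
\end{equation}

Using $\sE$ we can read all numbers in a single frame, and $\fh$ is obtained from $Z\cap W^k$ by a first order construction in the real field. So $\fh$ is $0$-definable, uniformly in $(\bar u,\bar t)$. By \eqref{graph} and the faithfulness of $\Ad$, the same is true of the matrix $u_j^{-1}u_i$, and so of the number $\delta(u_io,u_jo)$, whenever $\fh_{ij}$ is not onto.

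If no $r$ is as required, then $\delta$ is therefore $0$-definable on a set of pairs which is not bounded. This set contains all pairs at distance greater than some integer, and on the remaining pairs $\delta$ is $0$-definable by Theorem \ref{wall}. So $\delta$ is $0$-definable on $X^2$. By the choice of the tuple $e$, the map $(u,y)\mapsto u^{-1}y\in\RR^n$, read in $u$, is then $0$-definable. Every geometric relation $\rho$ is now defined by $\exists u\,(u^{-1}\bar y\in\rho)$. This contradicts $\CM\neq\CH$.
\end{proof}

\begin{lem}\label{connected}
The connected components of $\Omega_r$ are its intersections with the cosets of $G^k$.
\end{lem}

\begin{proof}
Since $K$ is connected, it is enough to join any two $r$-separated $k$-tuples of points by a path of such tuples. As $n\geq2$, they are joined by a path of tuples of distinct points. For $\lambda\geq1$, the dilation $\exp_o(v)\mapsto\exp_o(\lambda v)$ multiplies distances by at least $\lambda$, because the curvature is negative. So, for large $\lambda$, we dilate the first tuple, follow the dilated path, and contract to the second tuple.
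\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
A relation $\rho\sub X^k$ is interdefinable over $\CH_{loc}$ with the framed relation $\{\bar u:(u_1o,\dots,u_ko)\in\rho\}$. So it is enough to show, by induction on $k$, that every $0$-definable framed relation $Y$ of order $k$ is $0$-definable in $\CN$. For $k=1$ the relation is bounded.

For $k>1$, take an integer $r$ as in Proposition \ref{constant}. On the part of $Y$ where $d(u_io,u_jo)\leq r$, replace $(u_j,t_j)$ by $(u_i^{-1}u_j,t_j)$ read in $u_i$. This change is $0$-definable in $\CH_{loc}$ and lowers the order, so induction applies. We are left with the part over $\Omega_r$.

Let $\epsilon(\bar u)$ be the image of $\bar u$ in $(\Gamma/G)^k$. By Lemma \ref{connected}, there are $\QQ$-semialgebraic sets $Y_\epsilon$ such that
\[
(\bar u,\bar t)\in Y\iff\bar t\in Y_{\epsilon(\bar u)}\qquad(\bar u\in\Omega_r).
\]
For fixed $\epsilon$, the condition $\bar t\in Y_\epsilon$ is $0$-definable in $\CN$. If $\sE$ is $0$-definable, read all of $\bar t$ in one frame. If not, $Y_\epsilon$ is a finite union of $\QQ$-semialgebraic rectangles by Lemma \ref{rectangles}, and each $t_i$ can be tested in its own frame.

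So we are done if $Y_\epsilon$ does not depend on $\epsilon$. Otherwise $[\Gamma:G]=2$, and $Y_\epsilon\neq Y_{\epsilon'}$ for some $\epsilon,\epsilon'$ which differ in a single coordinate, say the first. Pick $\bar t$ with algebraic coordinates in $Y_\epsilon\triangle Y_{\epsilon'}$. Then $\sO(u,v)$ holds if and only if
\[
(u,u_2,\dots,u_k,\bar t)\in Y\iff(v,u_2,\dots,u_k,\bar t)\in Y
\]
for all $u_2,\dots,u_k$ which put both tuples of frames in $\Omega_r$. So $\sO$ is $0$-definable, and it belongs to $\CN$. It determines $\epsilon(\bar u)$ up to changing all coordinates at once, and by $\Gamma$-invariance this change does not affect $Y_\epsilon$. Hence $Y$ is $0$-definable in $\CN$.
\end{proof}

\section{Conclusion: The proof of Theorem \ref{main}}

We have proved Theorem \ref{general}, so for $n\geq3$ every reduct is in the list. It remains to separate the six structures. As in \cite[Section 5]{AP}, we use automorphisms of an elementary extension which treat its finite and its infinite points differently.

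\begin{lem}\label{distinct}
Equidistance is not $0$-definable in $\CH_{bd}$, and $\sE$ is not $0$-definable in $\CH_{or}$. If $\Gamma\neq G$ then $\sO$ is not $0$-definable in $\CH_{len}$.
\end{lem}

\begin{proof}
A \emph{galaxy} is a class of points of $X(R)$ at finite distance from each other. Let $P$ be the galaxy of $o$. For a permutation $\alpha$ of $X(R)$ which preserves $P$, let $\tilde\alpha$ agree with $\alpha$ on $P$ and with the identity elsewhere.

If $\alpha\in\Gamma$ then $\tilde\alpha$ preserves $\sU$ and $\sE$, and it preserves $\sO$ exactly when $\alpha\in G$. This gives the last statement.

Let $1\neq\alpha\in G$, and suppose that $\tilde\alpha$ preserves equidistance. For $x\in P$ and $z\notin P$, there is $z'\notin P$ with $d(z,z')=d(z,x)$. Hence $d(z,\alpha x)=d(z,x)$. Letting $z$ run over a frame outside $P$, we get $\alpha x=x$ for all $x\in P$, a contradiction.

Finally, let $\alpha$ be induced by a non-trivial automorphism of the field $R$. Then $\tilde\alpha$ preserves $\sU$ and $\sO$. It changes the length of some short segment in $P$ and of none outside $P$, so it does not preserve $\sE$.
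\end{proof}

Since $\sU$ is not definable from equality, this ends the proof of Theorem \ref{main} and of Remark \ref{remarks}(1).\qed

\begin{proof}[Proof of Corollary \ref{primitive}]
(1) If $\rho$ has finite range then it is preserved by $\tilde\alpha$ for all $\alpha\in G$, so it does not define equidistance.

Conversely, if $\la X;\rho\ra\neq\CH$ then $\rho$ is $0$-definable in $\CH_{bd}$. Suppose that it does not have finite range. By compactness there are $\bar a,\bar b$ in $X(R)$ and $g\in G(R)$, with $\bar b$ and $g\bar b$ infinitely far from $\bar a$, such that $\rho$ distinguishes $(\bar a,\bar b)$ from $(\bar a,g\bar b)$. Take the identity on the galaxies of $\bar a$, and $g$ on those of $\bar b$. This extends to a permutation of $X(R)$ which agrees on each galaxy with some element of $G(R)$. Such a permutation is an automorphism of $\CH_{bd}(R)$, a contradiction.

(2) By Theorem \ref{general}(1) and Lemma \ref{dense}, an automorphism preserves $d\leq r$ for a dense set of $r$.

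(3) Each of the six reducts is generated by finitely many explicit relations, $\CH$ being generated by equidistance. By Tarski's theorem we can check any proposed definition. So we search for definitions, in both directions, between $\rho$ and one of the six lists of generators. By Theorem \ref{main} the search ends. Do the same for $\rho'$ and compare.
\end{proof}

\end{document}
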